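\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\eN}{\mathrm{N}}
\newcommand{\eE}{\mathrm{E}}
\newcommand{\eS}{\mathrm{S}}
\newcommand{\eW}{\mathrm{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sL}{\mathscr{L}^2}
\newcommand{\sF}{\mathscr{F}^{(\ell)}}
\newcommand{\slit}{\mathbb{S}_{\mathrm{slit}}}
\newcommand{\ff}{\mathfrak{f}}
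\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\term}[1]{\textbf{#1}}

\begin{document}

\title[Slit-strip pole functions]{Slit-strip Ising pole functions:\\
convergence by an angle estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameen, Kyt\"ol\"a, Park and Radnell proved that s-holomorphic functions
with prescribed singularities at the three ends of a lattice slit-strip
converge to their continuum counterparts, and that their inner products
converge as well. We give a short, self-contained proof of these results.
Two quadratic identities on a single lattice face show that the functions
which decay upwards and the functions which decay downwards form subspaces
at an angle bounded away from zero, uniformly in the lattice. The pole
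functions are therefore sums of a geometric series, in which one can pass
to the limit term by term. The proof uses no maximum principle, no Beurling
estimate and no boundary regularity theory, and it gives strong $L^2$
convergence on the cross-section through the tip of the slit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Discrete holomorphicity and the Ising scaling limit}

Many convergence theorems for the critical planar Ising model come down to
a statement about s-holomorphic functions with Riemann boundary values.
The standard way of proving such a statement is due to Smirnov~\cite{Smi}
and Chelkak and Smirnov~\cite{CS11,CS12}. One replaces the function $F$ by
a discrete version of $\im\int F^2$, which nearly solves a Dirichlet
problem, and applies discrete potential theory to it. This method is
designed to work in arbitrary domains.

\subsection*{Pole functions in the slit-strip}

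Ameen, Kyt\"ol\"a, Park and Radnell~\cite{AKPR} studied a strip with a
half-infinite slit, as a step towards obtaining a boundary conformal field
theory from the Ising model. This domain has three ends. A \emph{pole
function} contains a single growing mode in one end and decays in the other
two. The main theorem of~\cite{AKPR} states that the lattice pole functions
converge locally uniformly to the continuum ones. Its corollary, the
convergence of inner products on the cross-section, is the analytic input
for the scaling limit of the fusion coefficients in~\cite{AKP}. These are
Theorem~4.7 and Corollary~4.8 of~\cite{AKPR}, whose arXiv numbering we use
throughout.

The proof in~\cite{AKPR} follows the standard method. It relies on maximum
principles with modified boundary weights, on Beurling estimates, and on
two results of~\cite{CS12}: a regularity theorem, and the persistence of
Riemann boundary values in the limit. The necessary a priori bound is
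obtained by contradiction, and the inner products require further estimates
near the boundary and the tip. We prove the same statements, under the same
hypotheses, without these tools.

\subsection*{Overview of the proof}

Among functions on the cross-section, let $\Pi_\rT$ be the orthogonal
projection onto those that decay upwards, and $\Pi_\rB$ the one onto those
that decay down both legs. A pole function $p$ solves
\[
 (1-\Pi_\rT)p=g_\rT,\qquad (1-\Pi_\rB)p=g_\rB ,
\]
where $g_\rT$ and $g_\rB$ are its prescribed growing parts. We show by
summation by parts that $\|\Pi_\rT\Pi_\rB\|\le 0.98$ in every lattice
slit-strip. It follows that
\[
 p=\sum_{m\ge0}(\Pi_\rT\Pi_\rB)^m\,(g_\rT+\Pi_\rT g_\rB),
\]
and each term converges in the scaling limit because the explicit modes of
a strip do. This gives existence, uniqueness and $L^2$ convergence
together. Locally uniform convergence then needs only the classical
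interior estimate for discrete harmonic functions.

\subsection*{Organization of this article}

\begin{description}
\item[Section~\ref{sec:cont}] We fix the continuum modes and define the
pure pole functions.
\item[Section~\ref{sec:disc}] We write s-holomorphicity in real
coordinates, derive the two identities on a face, and compute the lattice
modes from a $2\times2$ matrix.
\item[Section~\ref{sec:conv}] We prove the angle estimate
(Proposition~\ref{prop:angle}) and deduce the main results
(Theorem~\ref{thm:main} and Corollary~\ref{cor:ip}).
\end{description}

\subsection*{Novelty}

The definitions and the convergence statements are those of~\cite{AKPR}.
The lattice modes are known~\cite{AM,HKZ,AKPR}, and only their derivation
is shortened here. The identities of Lemma~\ref{lem:face} are forms of
Smirnov's observations that $\im\int F^2$ is well defined on the lattice
and that its Laplacian has a sign~\cite{Smi,CS12}. Boundary $L^2$
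inequalities like Lemma~\ref{lem:lines}(i) were used by Hongler~\cite{Hon},
and continuum versions give the uniqueness statements in~\cite{HP} and
\cite[Lemma~2.5]{AKPR}. Lemma~\ref{lem:lines}(ii) is a lattice version of
the Fej\'er--Riesz inequality~\cite{FR}, and its proof adapts the classical
reflection argument. The link between angles and alternating projections is
classical~\cite{Aro}, as is the principle that stability and consistency
imply convergence~\cite{LR}. The interior estimate is due to Courant,
Friedrichs and Lewy~\cite{CFL}.

Closest in spirit is the work of Hongler, Kyt\"ol\"a and Zahabi~\cite{HKZ},
who glue two fixed lattice domains by inverting an operator of the form
$1-U_1U_2$. What we believe to be new is the estimate uniform in the
lattice, and the proof of convergence based on it. Our argument depends on
the straight boundaries of the slit-strip and does not replace~\cite{CS12}
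in general domains. The works just cited are mentioned for credit only:
everything we need about lattice functions is proved below.

\section{Continuum modes and pole functions}\label{sec:cont}

This section describes the limit objects. Section~\ref{ss:cmodes}
introduces two orthonormal bases on the cross-section, and
Section~\ref{ss:cpoles} uses them to define the pole functions.

\subsection{Modes in the three ends}\label{ss:cmodes}

The \term{slit-strip} is
\[
 \slit=\{z\in\C : |\re z|<\tfrac12\}\setminus\{\ii y : y\le0\}.
\]
A function has \term{Riemann boundary values} if its values lie in
$e^{-\ii\pi/4}\R$ on left boundaries and in $e^{\ii\pi/4}\R$ on right
boundaries. Each side of the slit counts as a boundary of the adjacent leg,
and nothing is imposed at the tip. Let $\sL$ be the real Hilbert space of
square-integrable complex functions on the cross-section
$[-\frac12,\frac12]$, with $\ip fg=\re\int f\bar g$. We regard it as a
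subspace of $L^2(\R)$ by extension by zero.

The top, the left leg and the right leg are labelled by
$\star\in\{\rT,\rL,\rR\}$. Their cross-sections
$\cI^\star=[\alpha_\star,\alpha_\star+w_\star]$ and directions
$\sigma_\star$ are
\[
 \cI^\rT=[-\tfrac12,\tfrac12],\quad \cI^\rL=[-\tfrac12,0],\quad
 \cI^\rR=[0,\tfrac12],\qquad \sigma_\rT=1,\quad\sigma_\rL=\sigma_\rR=-1 .
\]
We write $\mathbb S^\star$ for the open half-strip over $\cI^\star$ in
which $\sigma_\star\im z>0$, and $\cK=\{\frac12,\frac32,\dots\}$. For
$k\in\pm\cK$ the \term{mode}
\[
 E^\star_k(z)=w_\star^{-1/2}\,e^{-\ii\pi/4}
 \exp\big(-\ii\pi k(z-\alpha_\star)/w_\star\big)
\]
has Riemann boundary values on both sides of $\mathbb S^\star$. It is
called \term{singular} if $\sigma_\star k>0$, so that it grows in
$\mathbb S^\star$, and \term{regular} otherwise. Its restriction to
$\cI^\star$ is denoted by $e^\star_k$.

Up to normalization and the common factor $e^{-\ii\pi/4}$, the functions
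$e^\star_k\pm e^\star_{-k}$ are $\cos\pi k\xi$ and $-\ii\sin\pi k\xi$,
where $\xi=(x-\alpha_\star)/w_\star$. These cosines, and likewise these
sines, form an orthogonal basis of the real $L^2(0,1)$ as $k$ ranges over
$\cK$. Hence $(e^\rT_k)$ is an orthonormal basis of $\sL$, and
$(e^\rL_k)$ and $(e^\rR_k)$ together form a second one. Let $\Pi_\rT$ and
$\Pi_\rB$ be the orthogonal projections onto the closed spans of the
regular modes in the first and the second basis, respectively.

\subsection{Pure pole functions}\label{ss:cpoles}

For $k\in\cK$, define $p^\star_k\in\sL$ as the solution of
\begin{equation}\label{eq:cpole}
 (1-\Pi_\rT)p=g_\rT,\quad (1-\Pi_\rB)p=g_\rB,\qquad
 (g_\rT,g_\rB)=\begin{cases}(e^\rT_k,0)&\text{if }\star=\rT,\\
 (0,e^\star_{-k})&\text{if }\star\in\{\rL,\rR\}.\end{cases}
\end{equation}
Existence and uniqueness will come out of Proposition~\ref{prop:L2}. The
\term{pure pole function} $P^\star_k$ is the extension of $p^\star_k$
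given by the next lemma. The same properties characterize the functions of
\cite[Proposition~2.6]{AKPR}, so the two definitions agree.

\begin{lem}\label{lem:ext}
Suppose that $p\in\sL$ has only finitely many nonzero coefficients on
singular modes. Then $p$ is the restriction of a unique holomorphic
function $P$ on $\slit$. This function has Riemann boundary values, and
\begin{equation}\label{eq:cseries}
 P=\sum_{j\in\pm\cK}\ip{p}{e^\star_j}\,E^\star_j
 \qquad\text{in }\mathbb S^\star,\quad \star\in\{\rT,\rL,\rR\}.
\end{equation}
\end{lem}

\begin{proof}
The series converges locally uniformly in the whole half-plane
$\sigma_\star\im z>0$. Its sum has Riemann boundary values on the sides of
$\mathbb S^\star$, and by Parseval's identity it tends to $p$ in
$L^2(\cI^\star)$ as $\im z\to0$. By Morera's theorem, holomorphic functions
on the two sides of a segment with equal $L^2$ boundary values continue
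each other. So the three sums define $P$.

The sums for $\rT$ and $\rR$ both satisfy $F(1-\bar z)=\ii\,\overline{F(z)}$,
so their boundary values agree on all of $(0,1)$. Thus $P$ is holomorphic
near $\frac12$, and the boundary condition holds there by continuity. The
point $-\frac12$ is treated in the same way. Uniqueness follows from the
identity theorem.
\end{proof}

\section{Discrete modes and pole functions}\label{sec:disc}

We now set up the lattice objects. Section~\ref{ss:shol} contains the local
computations on which the proof rests. The modes are found in
Section~\ref{ss:dmodes}, and the pole functions are defined in
Section~\ref{ss:dpoles}.

\subsection{S-holomorphicity in real coordinates}\label{ss:shol}

For integers $a<b$, the \term{lattice strip} of width $\ell=b-a$ is the
part of the square grid with $a\le\re z\le b$. If $a<0<b$, the
\term{lattice slit-strip} is obtained by doubling each vertical edge on the
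negative imaginary axis, with one copy for each adjacent face. Functions
live on edges, which we identify with their midpoints. Riemann boundary
values on the vertical boundary edges are defined as in the continuum.

A function $F$ is \term{s-holomorphic} if, for each face with centre $c$
and each vertex $q$ of it, the values on the two edges of the face that
meet at $q$ have the same orthogonal projection onto the line
$\sqrt{\ii/(q-c)}\,\R$. Write
\[
 F=e^{-\ii\pi/4}(u+\ii v),\quad u,v\in\R,\qquad
 t=\tan\tfrac\pi8=\sqrt2-1 .
\]
Then $t^{-1}-t=2$ and $t^{-1}+t=2\sqrt2$. The boundary conditions are $v=0$
on the left and $u=0$ on the right. Call the edges of a face
$\eN,\eE,\eS,\eW$. The lines at the corners
$\eN\eE,\eN\eW,\eS\eE,\eS\eW$ have arguments
$\frac\pi8,-\frac\pi8,\frac{3\pi}8,-\frac{3\pi}8$, so s-holomorphicity
reads
\begin{equation}\label{eq:shol}
\begin{aligned}
 (v+tu)_\eN&=(v+tu)_\eE, &\qquad (u+tv)_\eN&=(u+tv)_\eW,\\
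 (v-tu)_\eS&=(v-tu)_\eE, & (u-tv)_\eS&=(u-tv)_\eW.
\end{aligned}
\end{equation}
Define $m,d\in\R^2$ by $(u,v)_\eN=m+d$ and $(u,v)_\eS=m-d$. Adding and
subtracting the rows of~\eqref{eq:shol} gives the equivalent form
\begin{equation}\label{eq:box}
 (u,v)_\eW=(m_1+td_2,\ m_2+t^{-1}d_1),\qquad
 (u,v)_\eE=(m_1+t^{-1}d_2,\ m_2+td_1).
\end{equation}

\subsubsection*{Reflections}
For $2x\in\Z$, the maps
\[
 F^\flat(z)=-\ii\,\overline{F(\bar z)},\qquad
 F^\sharp(z)=\overline{F(2x-\bar z)}
\]
send $(u,v)$ to $(u,-v)$ and to $(v,u)$, respectively. They permute the
equations~\eqref{eq:shol}. Thus they preserve s-holomorphicity, and they
carry Riemann boundary values to the reflected domain.

\subsubsection*{Extension from the cross-section}
Let $\sF$ be the space of complex functions on the $\ell$ horizontal edges
at height $0$. It has real dimension $2\ell$ and the inner product
$\ip fg=\re\sum f\bar g$. Given $f\in\sF$, the second row
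of~\eqref{eq:shol} and the boundary conditions determine the values at
height $\frac12$. The first row then determines those at height $1$. At each
edge this is a nonsingular $2\times2$ system. We continue upwards in this
way, and downwards by reflection. So $f$ has a unique s-holomorphic
extension with Riemann boundary values to the strip. It also has one to the
slit-strip, obtained by treating the two legs separately.

\subsubsection*{Harmonicity}
By~\eqref{eq:box}, we have $F(\eN)-F(\eS)=\ii\,(F(\eE)-F(\eW))$ on each
face. The four edges at an interior vertex, named by their directions,
satisfy~\eqref{eq:shol} with $t$ replaced by $-t$ and with $\eE,\eW$
exchanged. This leads to the same Cauchy--Riemann equation. Combining the
equations at the two faces and the two endpoints of an edge $z$ gives
\begin{equation}\label{eq:harm}
 \Delta F(z):=\sum_{\zeta\in\{\pm1,\pm\ii\}}\big(F(z+\zeta)-F(z)\big)=0
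\end{equation}
away from the boundary.

\subsubsection*{Two quadratic identities}
We abbreviate $h(\eE)-h(\eW)$ to $[h]_\eW^\eE$, and similarly for
$[h]_\eS^\eN$.

\begin{lem}\label{lem:face}
If $F$ and $G$ are s-holomorphic on a face, then
\begin{align}
 [\re FG]_\eW^\eE-[\im FG]_\eS^\eN&=0,\label{eq:I}\\
 [\im F^2]_\eW^\eE+[\re F^2]_\eS^\eN&=-\sqrt2\,|F(\eN)-F(\eS)|^2.
 \label{eq:II}
\end{align}
\end{lem}

\begin{proof}
We have $F^2=2uv-\ii(u^2-v^2)$, and~\eqref{eq:box} gives
\begin{align*}
 [2uv]_\eW^\eE&=-4(m_1d_1-m_2d_2)=-[u^2-v^2]_\eS^\eN,\\
 [u^2-v^2]_\eW^\eE&=4(m_1d_2+m_2d_1)+4\sqrt2\,|d|^2
 =[2uv]_\eS^\eN+4\sqrt2\,|d|^2 .
\end{align*}
The second line is~\eqref{eq:II}. The first is~\eqref{eq:I} for $G=F$, and
the general case follows by polarization.
\end{proof}

\subsection{Modes of the lattice strip}\label{ss:dmodes}

\begin{prop}\label{prop:modes}
There are numbers $1<\Lambda_{1/2}<\dots<\Lambda_{\ell-1/2}$ and
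$\Lambda_{-k}=1/\Lambda_k$, and s-holomorphic functions $\fF_k$ on the
lattice strip with Riemann boundary values, indexed by $k\in\pm\cK$ with
$|k|<\ell$, such that:
\begin{itemize}
\item $\fF_k(z+\ii)=\Lambda_k\,\fF_k(z)$ for all edges $z$;
\item $\fF_k\in e^{-\ii\pi/4}\R_+$ on the left boundary;
\item the restrictions $\ff_k$ to the cross-section form an orthonormal
basis of $\sF$.
\end{itemize}
\end{prop}

These properties determine the $\fF_k$, which are therefore the functions
of \cite[Proposition~3.7]{AKPR}.

\begin{proof}
For $\omega\in(0,\pi)$ put
\[
 s=\sin\frac\omega2,\qquad \mu=\frac s{\sqrt{1+s^2}},\qquad
 \Lambda=\frac{1+\mu}{1-\mu},\qquad
 \theta=\arctan\Big(\sqrt2\tan\frac\omega2\Big).
\]
The condition $F(\eN)=\Lambda F(\eS)$ means $d=\mu m$. With this condition,
\eqref{eq:box} says that $(u,v)_\eW=Mm$ and $(u,v)_\eE=M^\top m$, where
$M=\left(\begin{smallmatrix}1&t\mu\\ \mu/t&1\end{smallmatrix}\right)$.
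Using $t^{\pm2}=3\mp2\sqrt2$, we find
\begin{align*}
 M^\top M^{-1}
 &=\begin{pmatrix}\cos\omega-2\sqrt2s^2&2s\sqrt{1+s^2}\\
 -2s\sqrt{1+s^2}&\cos\omega+2\sqrt2s^2\end{pmatrix}\\
 &=\frac1{\cos\theta}\begin{pmatrix}\cos(\omega+\theta)&\sin\omega\\
 -\sin\omega&\cos(\omega-\theta)\end{pmatrix}.
\end{align*}
By the addition formulas, this matrix maps $X_j$ to $X_{j+1}$, where
\[
 X_j=\big(\cos(j\omega+\theta),\,-\sin j\omega\big).
\]
Hence an s-holomorphic function is defined, for integers $j$ and $y$, by
\begin{equation}\label{eq:mode}
 (u,v)=\begin{cases}
 \Lambda^yX_j&\text{at }a+j+\ii(y+\frac12),\\
 \Lambda^y(1-\mu)M^{-1}X_j&\text{at }a+j+\frac12+\ii y.
 \end{cases}
\end{equation}
On the left boundary it has $v=0$ and $u>0$. On the right boundary it has
$u=0$ if
\begin{equation}\label{eq:quant}
 \ell\omega+\theta=\pi k,\qquad k\in\cK .
\end{equation}
The left side of~\eqref{eq:quant} increases from $0$ to $\pi(\ell+\frac12)$
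with $\omega$, so there is exactly one solution for each $k<\ell$. Also
$\Lambda$ increases with $\omega$. Let $\fF_k$ be the positive multiple
of~\eqref{eq:mode} with $\|\ff_k\|=1$, and let $\fF_{-k}=\fF_k^\flat$.

To prove orthogonality, apply~\eqref{eq:I} to $\fF_k$ and $\fF_{k'}^\flat$
and sum over the faces between heights $0$ and $1$. The product of two
functions with Riemann boundary values is purely imaginary on the boundary.
What remains is $(\Lambda_k/\Lambda_{k'}-1)\ip{\ff_k}{\ff_{k'}}=0$. We thus
have $2\ell$ orthonormal vectors.
\end{proof}

\subsection{Discrete pole functions}\label{ss:dpoles}

Let $a<0<b$. For $\star=\rT,\rL,\rR$, denote by $\fF^\star_k$,
$\ff^\star_k$, $\Lambda^\star_k$ the objects of
Proposition~\ref{prop:modes} for the strips over $[a,b]$, $[a,0]$ and
$[0,b]$, respectively, and by $\ell^\star$ the widths of these strips. As
before we get two orthonormal bases of $\sF$. Let $\Pi_\rT^{(\ell)}$ and
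$\Pi_\rB^{(\ell)}$ be the orthogonal projections onto the spans of their
regular modes, those with $\sigma_\star k<0$.

\begin{lem}\label{lem:exist}
For any $\fg_\rT\in\ker\Pi^{(\ell)}_\rT$ and
$\fg_\rB\in\ker\Pi^{(\ell)}_\rB$ there is a unique $\fp\in\sF$ with
\begin{equation}\label{eq:dpole}
 (1-\Pi^{(\ell)}_\rT)\fp=\fg_\rT,\qquad (1-\Pi^{(\ell)}_\rB)\fp=\fg_\rB .
\end{equation}
It is given by
\begin{equation}\label{eq:neumann}
 \fp=\sum_{m\ge0}\big(\Pi^{(\ell)}_\rT\Pi^{(\ell)}_\rB\big)^m
 \big(\fg_\rT+\Pi^{(\ell)}_\rT\fg_\rB\big).
\end{equation}
\end{lem}

The proof is given in Section~\ref{ss:angle}. For $k\in\cK$ with
$k<\ell^\star$, let $\fp^\star_k$ be the solution with
$(\fg_\rT,\fg_\rB)=(\ff^\rT_k,0)$ if $\star=\rT$, and with
$(\fg_\rT,\fg_\rB)=(0,\ff^\star_{-k})$ otherwise. Its extension
$\fP^\star_k$ to the lattice slit-strip is the \term{discrete pole
function}.

\section{The angle estimate and the scaling limit}\label{sec:conv}

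Section~\ref{ss:convmodes} treats the scaling limit of the modes, and
Section~\ref{ss:angle} proves the angle estimate. The two are combined in
Section~\ref{ss:L2} to give convergence on the cross-section, which
Section~\ref{ss:main} extends to the whole domain.

In all limits, $a=a_n$ and $b=b_n$ are integers with
\begin{equation}\label{eq:regime}
 a_n<0<b_n,\qquad \ell=\ell_n=b_n-a_n\to\infty,\qquad
 a_n/\ell_n\to-\tfrac12,\qquad b_n/\ell_n\to\tfrac12 ,
\end{equation}
and we usually omit the index $n$. Uniform convergence of lattice functions
on a set means that the largest error over the rescaled edges in that set
tends to zero. For convergence on compact subsets to a continuous limit,
this implies the same for any interpolation by averages of nearby values.

\subsection{Convergence of the modes}\label{ss:convmodes}

\begin{thm}\label{thm:modes}
For fixed $\star$ and $k\in\pm\cK$, we have
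$(\Lambda^\star_k)^\ell\to e^{\pi k/w_\star}$ and
$\sqrt\ell\,\fF^\star_k(\ell z)\to E^\star_k(z)$, uniformly on bounded sets
up to and including the boundary.
\end{thm}

\begin{proof}
By reflection we may take $k>0$. In the strip over $[a,b]$,
equation~\eqref{eq:quant} gives $\omega=O(\ell^{-1})$, hence
$\theta=O(\ell^{-1})$, and hence $\omega=\pi k/\ell+O(\ell^{-2})$. It
follows that $\mu=\pi k/(2\ell)+O(\ell^{-2})$,
$\Lambda=1+\pi k/\ell+O(\ell^{-2})$ and $M=1+O(\ell^{-1})$. So at edges $z$
with $|\im z|\le C\ell$ the function~\eqref{eq:mode} equals
\[
 e^{-\ii\pi/4}\exp\big(-\ii\pi k(z-a)/\ell\big)+O(\ell^{-1}).
\]
In particular its norm on the cross-section is
$\sqrt\ell\,(1+O(\ell^{-1}))$. This proves the claim for $\star=\rT$. For
the legs, apply the same formulas with width $\ell^\star$ and use
$\ell^\star/\ell\to w_\star$.
\end{proof}

\subsection{The angle estimate}\label{ss:angle}

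In this subsection the lattice is fixed. Suppose that $F$ and $G$ are
s-holomorphic in a half-strip $[x_1,x_2]\times[0,\infty)$ and tend to zero
exponentially. Summing~\eqref{eq:I} over its faces gives
\begin{equation}\label{eq:green}
 \sum_{y\in\cK}\re FG(x_2+\ii y)-\sum_{y\in\cK}\re FG(x_1+\ii y)
 =-\sum_{x_1<x'<x_2}\im FG(x'),
\end{equation}
where $x'$ runs over half-integers. Call $F$ \term{decaying} if in addition
it has Riemann boundary values on both sides. For such $F$, with bottom row
$f$, put
\[
 V_F(x)=\sum_{y\in\cK}|F(x+\ii y)|^2\quad(x\in\Z),\qquad
 Q(f)=\re\sum_{x'}f(x')^2 .
\]

\begin{lem}\label{lem:lines}
If $F$ is decaying in $[a,b]\times[0,\infty)$, with bottom row $f$, then
\begin{itemize}
\item[(i)] $V_F(a)+V_F(b)\le Q(f)\le\|f\|^2$;
\item[(ii)] $V_F(x)\le2\|f\|^2$ for every integer $x\in[a,b]$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\im F^2=|F|^2$ on the right boundary and $\im F^2=-|F|^2$ on the
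left. So the left side of~\eqref{eq:II}, summed over all faces, is
$V_F(b)+V_F(a)-Q(f)$. This proves (i).

For (ii), choose $x$ at which $V_F$ is largest. After reflecting in the
midline if necessary, we may assume that $2x-a\le b$. Then
$G(z)=\overline{F(2x-\bar z)}$ is s-holomorphic in $[a,x]\times[0,\infty)$,
and $FG=|F|^2$ on the line $\re z=x$. We apply~\eqref{eq:green} in this
half-strip and use $|FG|\le\frac12(|F|^2+|G|^2)$. On the bottom row, $F$ and
$G$ involve the values of $f$ on disjoint intervals. Therefore
\[
 V_F(x)\le\tfrac12V_F(a)+\tfrac12V_F(2x-a)+\tfrac12\|f\|^2
 \le\tfrac12V_F(x)+\|f\|^2 ,
\]
where the last step uses (i) and the choice of $x$.
\end{proof}

\begin{prop}\label{prop:angle}
For all integers $a<0<b$ we have
$\|\Pi^{(\ell)}_\rT\Pi^{(\ell)}_\rB\|\le0.98$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be unit vectors in the ranges of $\Pi^{(\ell)}_\rT$ and
$\Pi^{(\ell)}_\rB$. We must show that $r=\ip fg$ satisfies $|r|\le0.98$.

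The upward extension $F$ of $f$ is decaying. Extend $g$ down the two legs
and reflect both extensions by $\flat$. This gives decaying functions
$G_\rL$ on $[a,0]\times[0,\infty)$ and $G_\rR$ on $[0,b]\times[0,\infty)$,
whose bottom rows together form $-\ii\bar g$. Apply~\eqref{eq:green} to
$F,G_\rL$ and to $F,G_\rR$, and add. The right sides add up to $r$. The
terms at $a$ and $b$ vanish, because the products are purely imaginary
there. Hence
\[
 r=\sum_{y\in\cK}\re\Big(F(\ii y)\big(G_\rL(\ii y)-G_\rR(\ii y)\big)\Big).
\]
The values $G_\rL(\ii y)$ and $G_\rR(\ii y)$ lie on perpendicular lines. So
the Cauchy--Schwarz inequality and Lemma~\ref{lem:lines} give
\[
 r^2\le V_F(0)\,\big(V_{G_\rL}(0)+V_{G_\rR}(0)\big)
 \le2\,Q(-\ii\bar g)=-2\,Q(g).
\]
By Lemma~\ref{lem:lines}(i) we also have $Q(f)\ge0$, and so
\[
 r^2\le2\big(Q(f)-Q(g)\big)=2\re\sum(f-g)(f+g)
 \le2\,\|f-g\|\,\|f+g\|=4\sqrt{1-r^2}.
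\]
This forces $r^2\le4\sqrt5-8<0.98^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
A solution of~\eqref{eq:dpole} satisfies
\begin{equation}\label{eq:fixed}
 \fp=\fg_\rT+\Pi^{(\ell)}_\rT\fp
 =\fg_\rT+\Pi^{(\ell)}_\rT\fg_\rB+\Pi^{(\ell)}_\rT\Pi^{(\ell)}_\rB\,\fp .
\end{equation}
By Proposition~\ref{prop:angle}, it is unique and given
by~\eqref{eq:neumann}. Thus the linear map $\fp\mapsto(\fg_\rT,\fg_\rB)$ is
injective. Its target has dimension $\ell+\ell^\rL+\ell^\rR=2\ell$, so it is
bijective.
\end{proof}

\subsection{Convergence on the cross-section}\label{ss:L2}

Identify $f\in\sF$ with the step function that equals $\sqrt\ell\,f(x')$ on
the interval of length $1/\ell$ centred at $x'/\ell$, and vanishes outside
these intervals. This embeds $\sF$ isometrically in the real Hilbert space
$L^2(\R)$. By Theorem~\ref{thm:modes},
\begin{equation}\label{eq:basisconv}
 \ff^\star_k\to e^\star_k\quad\text{in }L^2(\R).
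\end{equation}

\begin{lem}\label{lem:mult}
Let $(e_j)$ be one of the two bases of $\sL$, and $(\ff_j)$ the
corresponding basis of $\sF$. Let $c^{(n)}_j$ be uniformly bounded real
numbers with $c^{(n)}_j\to c_j$ for each $j$. If $h_n\to h$ in $L^2(\R)$
and $h\in\sL$, then
\[
 \sum_jc^{(n)}_j\ip{h_n}{\ff_j}\,\ff_j\;\longrightarrow\;
 \sum_jc_j\ip h{e_j}\,e_j\qquad\text{in }L^2(\R).
\]
\end{lem}

\begin{proof}
Write the left side as $A_nh_n$. The operators $A_n$ on $L^2(\R)$ are
uniformly bounded, so it suffices to treat $h_n=h=e_j$. In that case
\eqref{eq:basisconv} gives $A_n(e_j-\ff_j)\to0$ and
$A_n\ff_j=c_j^{(n)}\ff_j\to c_je_j$.
\end{proof}

\begin{prop}\label{prop:L2}
For each $\star$ and $k\in\cK$, the system~\eqref{eq:cpole} has a unique
solution $p^\star_k\in\sL$, and $\fp^\star_k\to p^\star_k$ in $L^2(\R)$.
\end{prop}

\begin{proof}
We regard $\Pi^{(\ell)}_\rT$ and $\Pi^{(\ell)}_\rB$ as orthogonal
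projections in $L^2(\R)$. By Lemma~\ref{lem:mult} with multipliers $0$ and
$1$, if $h_n\to h\in\sL$, then $\Pi^{(\ell)}_\rT h_n\to\Pi_\rT h$ and
$\Pi^{(\ell)}_\rB h_n\to\Pi_\rB h$. By~\eqref{eq:basisconv}, the data
$\fg_\rT,\fg_\rB$ converge to $g_\rT,g_\rB$. Thus each term
of~\eqref{eq:neumann} converges to an element of $\sL$. The $m$th term has
norm at most $0.98^m$, so the sum $\fp^\star_k$ converges to some
$p\in\sL$. Passing to the limit in~\eqref{eq:dpole} shows that $p$
solves~\eqref{eq:cpole}.

The bound of Proposition~\ref{prop:angle} also passes to the limit, giving
$\|\Pi_\rT\Pi_\rB\|\le0.98$. Uniqueness follows as in~\eqref{eq:fixed}.
\end{proof}

\subsection{Convergence in the slit-strip}\label{ss:main}

It remains to go from $L^2$ convergence to uniform convergence. For this we
use the interior estimate of~\cite{CFL}, with a proof for completeness.

\begin{lem}\label{lem:interior}
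Let $U\subset\C$ be open, and let $h_n$ be functions on translates of
$\delta_n\Z^2$, where $\delta_n\to0$. Suppose that on each compact
$K\subset U$ the function $h_n$ is discrete harmonic for large $n$, and
that $\delta_n^2\sum_K|h_n|^2$ stays bounded. Then $h_n$ and its first
difference quotients stay bounded on compact subsets of $U$.
\end{lem}

\begin{proof}
We drop the index $n$, and let $\Delta$ be the unnormalized lattice
Laplacian as in~\eqref{eq:harm}. Harmonicity gives
$\Delta|h|^2(z)=\sum_{z'\sim z}|h(z')-h(z)|^2$. For a smooth $\chi\ge0$ with
compact support in $U$, it follows that
\[
 \sum_z\chi(z)\sum_{z'\sim z}|h(z')-h(z)|^2=\sum_z|h(z)|^2\,\Delta\chi(z)
 =O(1),
\]
since $\Delta\chi=O(\delta^2)$. So the difference quotients $D_1h$ and
$D_2h$ satisfy the hypotheses of the lemma. By induction, so do the
difference quotients of all orders.

On a segment of fixed length, any lattice function $g$ satisfies
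$\max|g|\le C\delta\sum(|g|+|Dg|)$. Applying this in both directions on a
fixed square in $U$ gives
\[
 \max|h|\le C^2\delta^2\sum\big(|h|+|D_1h|+|D_2h|+|D_1D_2h|\big),
\]
which is bounded by the Cauchy--Schwarz inequality. The same applies to
$D_1h$ and $D_2h$ in place of $h$.
\end{proof}

\begin{thm}\label{thm:main}
Assume~\eqref{eq:regime}. For every $\star\in\{\rT,\rL,\rR\}$ and
$k\in\cK$,
\[
 \sqrt{\ell_n}\;\fP^\star_k(\ell_nz)\longrightarrow P^\star_k(z)
 \qquad\text{uniformly on compact subsets of }\slit .
\]
\end{thm}

\begin{proof}
Omit $\star$ and $k$, and put $F_n(z)=\sqrt{\ell_n}\,\fP(\ell_nz)$. Fix an
end $\diamond\in\{\rT,\rL,\rR\}$ and integers $y_n$ with
$\sigma_\diamond y_n\ge0$ and $y_n/\ell_n\to y$. By uniqueness of the
extension, the row of $\fP$ at height $y_n$ in this end is
\begin{equation}\label{eq:row}
 \sum_j(\Lambda^\diamond_j)^{y_n}\,\ip{\fp}{\ff^\diamond_j}\,\ff^\diamond_j .
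\end{equation}
The multipliers $(\Lambda^\diamond_j)^{y_n}$ tend to
$e^{\pi jy/w_\diamond}$ by Theorem~\ref{thm:modes}, and those of the
regular modes lie in $(0,1]$. At most one singular mode, of fixed index,
occurs in $\fp$, so we may replace the other singular multipliers by zero.
Lemma~\ref{lem:mult}, Proposition~\ref{prop:L2} and~\eqref{eq:cseries} now
show that the row converges in $L^2$ to $P(\cdot+\ii y)$ on $\cI^\diamond$.

Formula~\eqref{eq:row} also shows that the norms of the rows at heights
between $-C\ell_n$ and $C\ell_n$ are uniformly bounded, for any fixed $C$.
Together with~\eqref{eq:harm}, this verifies the hypotheses of
Lemma~\ref{lem:interior} for $F_n$ on the horizontal edges, with
$\delta_n=1/\ell_n$ and $U=\slit$. By the Arzel\`a--Ascoli theorem, every
subsequence has a further subsequence that converges locally uniformly to a
continuous function. This limit agrees with $P$ on every horizontal line.
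Hence $F_n\to P$ locally uniformly on the horizontal edges.

Finally, \eqref{eq:box} gives
$|F_n(\eW)-F_n(\eS)|\le C|F_n(\eN)-F_n(\eS)|$ on each face. The right side
is $O(\delta_n)$ on compact sets by Lemma~\ref{lem:interior}, so the
convergence holds on the vertical edges too.
\end{proof}

\begin{cor}\label{cor:ip}
Assume~\eqref{eq:regime}. For all $\star,\star'\in\{\rT,\rL,\rR\}$, all
$j,j'\in\pm\cK$ and all $k,k'\in\cK$,
\[
 \ip{\ff^\star_j}{\ff^{\star'}_{j'}}\to\ip{e^\star_j}{e^{\star'}_{j'}},\qquad
 \ip{\fp^\star_k}{\ff^{\star'}_{j'}}\to\ip{p^\star_k}{e^{\star'}_{j'}},\qquad
 \ip{\fp^\star_k}{\fp^{\star'}_{k'}}\to\ip{p^\star_k}{p^{\star'}_{k'}} .
\]
\end{cor}

\begin{proof}
All these vectors converge in norm, by~\eqref{eq:basisconv} and
Proposition~\ref{prop:L2}.
\end{proof}

\end{document}
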